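\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Pic}{Pic}

\title[Failure of Bott vanishing]{Failure of Bott vanishing on the moduli space of stable rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
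Totaro proved that the quintic del Pezzo surface $\Mb_{0,5}$ satisfies Bott vanishing, and Torres extended this to the stable GIT quotients of $(\Pb^1)^n$. We show that it does not extend to $\Mb_{0,n}$. Over the complex numbers and for every large $n$, there is an ample line bundle $L$ on $\Mb_{0,n}$ such that $H^1(\Omega^i\otimes L)\neq 0$ for $i=0$, and indeed for all but a bounded number of $i\le n-3$. The proof amplifies Alexeev's counterexample to the F-conjecture by gluing copies of it along cross ratios.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this article is to decide whether the moduli spaces $\Mb_{0,n}$ of stable $n$-pointed rational curves all satisfy \emph{Bott vanishing}. A smooth projective variety $X$ has this property if
\[
H^j(X,\Omega^i_X\otimes L)=0\quad\text{for all $j>0$, all $i\ge 0$ and all ample $L$.}
\]
The answer is no (see Theorem \ref{thm:main}), and the failure occurs already for $i=0$: an ample line bundle on $\Mb_{0,n}$ can have higher cohomology.

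\subsection*{Bott vanishing and the F-conjecture}
Bott proved his theorem for projective space, and Danilov and Steenbrink extended it to toric varieties. Achinger, Witaszek and Zdanowicz asked whether there are other rationally connected examples. Totaro \cite{Totaro} answered this by showing that the quintic del Pezzo surface is one. That surface belongs to two series of compactifications of the space of $n$ points on a line, for it is both a GIT quotient of $(\Pb^1)^5$ and the moduli space $\Mb_{0,5}$. Torres \cite{Torres} proved Bott vanishing for the first series, in characteristic zero. For the second series the question has, as far as we know, been open even for $i=0$.

The difficulty is that the ample cone of $\Mb_{0,n}$ is unknown. The \emph{F-conjecture} of Fulton and Faber (see \cite{GKM}) predicted that the cone of curves is spanned by the one-dimensional boundary strata, the \emph{F-curves}. Keel and McKernan \cite{KM} proved it for $n\le 7$, and Fedorchuk and Mellit \cite{FM} for $n=8$. Whenever it holds, ample line bundles have no higher cohomology, by a standard argument. If $D$ is the boundary, then $K+D$ has degree one on each F-curve, so that $L-K-D$ is nef for every ample $L$. Since $D$ is the support of an ample effective divisor, the Kawamata--Viehweg theorem applies.

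Alexeev \cite{Alexeev} has recently shown that the F-conjecture is false over $\C$ for large $n$. He finds rational curves outside the cone spanned by the F-curves. This shows that certain divisors are not nef. It does not identify the new extremal rays, nor the ample divisors near the part of the nef boundary that they cut out.

\subsection*{This paper}
We use Alexeev's theorem only as an existence statement, and we prove the following.

\begin{theorem}[{\bf Failure of Bott vanishing}]\label{thm:main}
There is an integer $n_0$ such that for every $n\ge n_0$ the complex variety $\Mb_{0,n}$ carries an ample line bundle $L$ with
\[
H^1(\Mb_{0,n},\Omega^i\otimes L)\neq 0\quad\text{for all } 0\le i\le n-n_0 .
\]
In particular $H^1(\Mb_{0,n},L)\ne 0$.
\end{theorem}

For $i=n-3$ this group vanishes by Kodaira's theorem. The proof gives no value for $n_0$.

The idea is as follows. By Alexeev's theorem, some $\Mb_{0,n}$ has a nef class that is ample on the boundary but not ample. We glue several copies of the set of marks along four-element subsets, and we add up the pullbacks of such classes to the resulting larger moduli space. The sum singles out a subvariety of a fiber product of cross ratio maps. We arrange the gluing so that this subvariety is highly ramified, whatever it may be. Riemann--Roch then produces ample line bundles whose Euler characteristic on it is negative.

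Three ingredients have well-known origins. The description of the boundary of a nef cone by intersection polynomials is due to Campana and Peternell \cite{CP}. Riemann--Roch at lattice points near this boundary was used by Wilson \cite{Wilson} for Calabi--Yau threefolds. The first step in the proof of Proposition \ref{prop:criterion} is a geometric form of the variational argument of Szpiro--Ullmo--Zhang and Yuan (see \cite{Yuan}). In addition we rely on Yamanoi's second main theorem \cite{Yamanoi}.

\subsection*{Outline of the sections}
In Section \ref{sect:cone} we attach a subvariety to each extremal ray, and we show that the nef cone has algebraic pieces of boundary, called \emph{walls}, that do not come from boundary curves. A wall is either flat or curved. We do not know which kind occurs, and so we treat both.

Section \ref{sect:linkages} introduces the gluing construction and reduces the problem to an inequality for a canonical class. Section \ref{sect:curved} proves this inequality for a curved wall. There the main point is that an irreducible polynomial of known degree forces a subvariety to be a full component of a fiber product. Section \ref{sect:flat} deals with flat walls, using first the quintic del Pezzo surface and then Yamanoi's theorem. In Section \ref{sect:proof} we pass from Euler characteristics to cohomology and finish the proof.

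\subsection*{Conventions}
We work over $\C$. Varieties and curves are irreducible. Classes of divisors and curves have real coefficients unless they are called integral, and line bundles are written additively. For a closed subset $Y$ of a projective variety $X$, we write $\NE(Y)\subset N_1(X)$ for the closed convex cone spanned by the curves in $Y$. A class is \emph{extremal} if it spans an extremal ray of $\NE(X)$. A subvariety $Z$ defines a nonzero homogeneous polynomial with rational coefficients on $N^1(X)$, namely
\[
v_Z(L)=L^{\dim Z}\cdot Z .
\]
Our reference for positivity is \cite{Laz}.

\section{The cone of curves of $\Mb_{0,n}$}\label{sect:cone}

\subsection{Background}
For a finite set $T$ we abbreviate $\Mb_{0,T}$ to $X_T$. Its Picard group is a lattice in $N^1(X_T)$, generated by the components of the boundary $\partial X_T$ \cite{Keel}. A closed boundary stratum is a product of spaces of the same kind, and the cone of curves of such a product is the direct sum of the cones of its factors.

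A \emph{quadruple} is a four-element subset $Q\subset T$. It gives a cross ratio map $\pi_Q:X_T\to X_Q\cong\Pb^1$, whose fiber class we denote by $F_Q$. We have $F_Q^2=0$, so every polynomial $v_Z$ has degree at most one in the direction $F_Q$. The cross ratio maps together embed $X_T$ in a product of lines \cite{GHP}, so $\sum_QF_Q$ is ample. We call the numbers $F_Q\cdot z$ the \emph{degrees} of a class $z\in N_1(X_T)$.

If $K\supset\C$ is a field, a \emph{circle} in $\Pb^1(K)$ is a translate of $\Pb^1(\C)$ under $\mathrm{PGL}_2(K)$. Three distinct points lie on a unique circle. Four distinct points lie on a circle if and only if their cross ratio is constant.

\begin{theorem}[Keel--McKernan \cite{KM}, Fedorchuk--Mellit \cite{FM}, Alexeev \cite{Alexeev}]\label{thm:F}
The F-curves span $\NE(X_T)$ when $|T|\le 8$. They do not span it when $|T|$ is sufficiently large.
\end{theorem}

We say that an extremal class is \emph{interior} if it does not lie in $\NE(\partial X_T)$.

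\begin{lemma}\label{lemma:interior}
For every extremal class on $X_T$ there is an interior extremal class on some $X_{T'}$ with the same set of nonzero degrees. Interior extremal classes with $|T|\ge5$ exist, and all of them have $|T|\ge 9$.
\end{lemma}

\begin{proof}
An extremal class $z\in\NE(\partial X_T)$ is the image of a class $z'$ on a single factor $X_{T'}$ of a boundary divisor. The embedding of $X_{T'}$ is a section of a forgetful map, so $z'$ is extremal. Each $\pi_Q$ restricts to a constant or to a cross ratio map of $X_{T'}$, and all cross ratio maps of $X_{T'}$ arise in this way. We repeat this until we reach an interior class. If we end with four marks, then $z$ is a multiple of the class of an F-curve. Since F-curves lie in the boundary when $|T|\ge5$, the last assertion follows from Theorem \ref{thm:F}.
\end{proof}

\subsection{The carrier of an extremal class}
An extremal class need not be represented by a curve. As a substitute, we define a \emph{carrier} of an extremal class $z$ on $X_T$ to be a subvariety $Y$ of least dimension with $z\in\NE(Y)$.

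\begin{lemma}[{\bf Carriers}]\label{lemma:carrier}
Let $Y$ be a carrier of $z$.
\begin{enumerate}
\item[(i)] There is a sequence of curves in $Y$ whose rays converge to the ray of $z$, and of which only finitely many terms lie in any given proper closed subset of $Y$.
\item[(ii)] Let $\varphi$ be a morphism from $X_T$ to a projective variety, with $\varphi_*z\neq0$. If a class $M$ on the target is big on $\varphi(Y)$, then $M\cdot\varphi_*z>0$. In particular, if $M$ is nef and $M\cdot\varphi_*z=0$, then $v_{\varphi(Y)}(M)=0$.
\item[(iii)] $F_Q\cdot z=0$ if and only if $\pi_Q$ is constant on $Y$.
\item[(iv)] The stable curve over the generic point of $Y$ has a component, the \emph{spine}, with the following property. Let $x_t\in\Pb^1(\C(Y))$, $t\in T$, be the images of the marks under retraction to the spine. Then $F_Q\cdot z>0$ if and only if the $x_t$ with $t\in Q$ are distinct and have nonconstant cross ratio. These cross ratios generate $\C(Y)$.
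\end{enumerate}
\end{lemma}

\begin{proof}
(i) A compact base of $\NE(Y)$ is the closed convex hull of the normalized classes of curves in $Y$. Hence each of its extreme points is a limit of such classes. If infinitely many terms lay in a proper closed subset, then $z$ would lie in the cone of one of its components, against the minimality of $Y$.

(ii) On $\varphi(Y)$ write $M\equiv\varepsilon A+E$, with $A$ ample on the target, $\varepsilon>0$ and $E$ effective. The images of almost all curves in (i) are not contained in $E$. So $M\cdot\varphi_*z\ge\varepsilon A\cdot\varphi_*z>0$.

(iii) One direction is clear. Suppose that $\pi_Q$ is not constant on $Y$. For each fiber $Y_y$ we have $z\notin\NE(Y_y)$, by extremality and minimality. So there is a rational class that is ample on $Y_y$ and negative on $z$. Ampleness is open in families. We therefore find finitely many classes $M_1,\dots,M_k$, all negative on $z$, such that on each fiber one of them is ample. The closed cone
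\[
\mathcal C=\sum_i\{w\in\NE(Y):M_i\cdot w\ge0\}
\]
contains every curve in a fiber. It does not contain $z$, because $z$ is extremal. Choose a rational class $M$ that is positive on $\mathcal C\ssm\{0\}$ and negative on $z$. Then $M$ is ample on all fibers, so $M+sF_Q$ is ample on $Y$ for large $s$. It follows that $F_Q\cdot z>0$.

(iv) The smallest closed stratum containing $Y$ is a product with one factor for each component of the generic curve. Being extremal, $z$ is the image of a class on one factor. We let the spine be the corresponding component. If the marks of $Q$ do not retract to distinct points of the spine, then $\pi_Q$ is constant along that factor. So $F_Q\cdot z=0$, and $\pi_Q$ is constant on $Y$ by (iii). In particular $Y$ projects to a point in every other factor. The assertions now follow from (iii).
\end{proof}

\subsection{Walls of the nef cone}
For a polynomial $P$ on $N^1(X_T)$, we write $\partial_QP$ for its derivative in the direction $F_Q$. We regard the differential of $P$ at a point as an element of $N_1(X_T)$.

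\begin{definition}[{\bf Walls}]
A \emph{wall} of $X_T$, where $|T|\ge5$, consists of a homogeneous polynomial $P$ on $N^1(X_T)$ with rational coefficients and a set $U$ of nef classes on which $P$ vanishes, subject to the following conditions.
\begin{enumerate}
\item[(a)] $P$ is irreducible over $\C$ and has degree at most one in each direction $F_Q$.
\item[(b)] For $N\in U$, the face $\NE(X_T)\cap N^\perp$ is a ray. It is spanned by $z_N:=dP_N$, and $z_N$ is interior.
\item[(c)] For each quadruple $Q$, either $\partial_QP=0$, or $F_Q\cdot z_N>0$ for all $N\in U$. We call $Q$ \emph{frozen} in the first case and \emph{moving} in the second.
\item[(d)] For each $r\ge 1$ the set $U^r$ contains a \emph{generic} point. By this we mean that every polynomial with rational coefficients that vanishes at this point vanishes on the complex variety $\{P=0\}^r$.
\end{enumerate}
We put $e=\deg P$. The wall is \emph{flat} if $e=1$ and \emph{curved} if $e\ge2$.
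\end{definition}

Note that $N+F_Q$ is ample whenever $N\in U$ and $Q$ is moving.

\begin{proposition}[{\bf Existence of walls}]\label{prop:walls}
Let $z$ be an interior extremal class on $X_T$, with $|T|\ge5$. Then $X_T$ has a wall for which the rays of all $z_N$ lie in a prescribed neighborhood of the ray of $z$.
\end{proposition}

\begin{proof}
Exposed rays are dense among extremal rays, by Straszewicz's theorem \cite[Theorem 18.6]{Rock}, and $\NE(\partial X_T)$ is closed. So we may assume that $\NE(X_T)\cap N_*^\perp=\R_{\ge0}z$ for a nef class $N_*$. Choose $F=F_Q$ with $F\cdot z>0$. Then $N_*$ lies in the open convex cone of $\pi_Q$-ample classes. On this cone
\[
\tau(L)=\max\{t: L-tF\text{ is nef}\}
\]
is concave, hence continuous, and $\tau(N_*)=0$. By the Nakai criterion for real classes \cite{CP}, \cite[Theorem 2.3.18]{Laz}, for each $L$ there is a subvariety $Z$ with $v_Z(L-\tau(L)F)=0$. It does not lie in a fiber of $\pi_Q$. Since $F^2=0$, we get
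\[
\tau(L)=v_Z(L)/\partial_Qv_Z(L).
\]
There are only countably many polynomials $v_Z$. By Baire's theorem, a single $Z$ works for all $L$ in some ball, which we may take as close to $N_*$ as we please.

On this ball write $\tau=P/P_1$ in lowest terms. Since $P$ divides $v_Z$, it has degree at most one in the direction of each cross ratio class. Since $P_1$ divides $\partial_Qv_Z$, it is invariant under translation by $F$, and we may assume that it is positive on the ball. From $\tau(L+tF)=\tau(L)+t$ we get $\partial_QP=P_1$. In a factorization of $P$ over $\C$, one factor is invariant under translation by $F$. That factor divides $P_1$ and so is constant. This proves (a).

Let $U$ be the set of classes $N=L-\tau(L)F$ with $L$ in the ball. By compactness, the rays in $\NE(X_T)\cap N^\perp$ are close to the ray of $z$. So they lie outside $\NE(\partial X_T)$, and $F$ is positive on them. If $w$ lies in this face and $F\cdot w=1$, then $L'\cdot w\ge\tau(L')$ for all $L'$, with equality at $L$. Hence $w=d\tau_L=dP_N/P_1(N)$. This proves (b).

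The set $U$ is a graph over an open subset of a rational hyperplane complementary to $F$. Points over that subset whose coordinates are algebraically independent over $\Q$ give (d). Finally, a nonzero derivative of $P$ cannot vanish on a nonempty open subset of $U$. So we obtain (c) by shrinking $U$.
\end{proof}

\begin{lemma}\label{lemma:null}
Let $(P,U)$ be a wall, let $N\in U$ be generic, and let $Z$ be a subvariety with $v_Z(N)=0$. Then $\dim Z\ge e$, and the general fiber of the map from $Z$ given by all frozen cross ratios has dimension at most $e$. If the frozen cross ratios are constant on $Z$, then $\dim Z=e$ and $v_Z$ is a constant multiple of $P$.
\end{lemma}

\begin{proof}
By genericity $v_Z=PR$, where $R$ has degree $k=\dim Z-e\ge0$. If $Q$ is moving, then $P$ has degree one in the direction $F_Q$, so $R$ is constant in that direction. Let $H$ be the sum of all $F_Q$, and let $H'$ be the sum of the frozen ones. Then $R(H')=R(H)\neq0$, because $H$ is ample. So $v_Z(L+sH')=P(L)R(L+sH')$ has degree $k$ in $s$. This means that the image of $Z$ under the frozen cross ratios has dimension $k$. The lemma follows.
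\end{proof}

By Lemma \ref{lemma:carrier}, the last assertion applies to any carrier of $z_N$.

We shall approximate a nef ray by lattice points in the following way.

\begin{lemma}\label{lemma:approx}
Let $N$ be a nef class on $X_T$, and let $M$ be an integral class that is positive on the nonzero elements of $\NE(X_T)\cap N^\perp$. Then there are integral ample classes
\[
L_\nu=M+m_\nu N+\delta_\nu,\qquad m_\nu\to\infty,\quad \delta_\nu\to0 .
\]
Let $Y$ be a smooth projective $d$-fold that maps to $X_T$ and on which $N^d=0$. Then for any line bundle $M'$ on $Y$,
\[
\chi(Y,M'+L_\nu)=\frac{m_\nu^{d-1}}{(d-1)!}\Big((M+M'-\tfrac12K_Y)\cdot N^{d-1}+o(1)\Big).
\]
\end{lemma}

\begin{proof}
By Kleiman's criterion and compactness, $M+m N$ is ample for some $m$. Dirichlet's approximation theorem gives $m_\nu\to\infty$ and $\delta_\nu\to0$ with $m_\nu N+\delta_\nu$ integral. Then $L_\nu$ is ample for large $\nu$. The formula is Riemann--Roch.
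\end{proof}

\section{Linkages and their Euler characteristics}\label{sect:linkages}

\subsection{Linkages}
In this section we fix a wall $(P,U)$ of $X_T$.

\begin{definition}
A \emph{linkage} is a finite set $V=T_0\cup\dots\cup T_r$ together with a bijection $T_j\cong T$ and a moving quadruple $Q_j\subset T_j$ for each $j$, such that
\[
T_j\cap(T_0\cup\dots\cup T_{j-1})=Q_j\quad\text{for } j\ge1 .
\]
\end{definition}

Given a linkage, let $\pi_j:X_V\to X_T$ be the forgetful map defined by $T_j$. Choose a generic point $(N_0,\dots,N_r)$ of $U^{r+1}$, and put
\[
N=\sum_j\pi_j^*N_j,\qquad f=\pi_{Q_0}:X_V\to\Pb^1,\qquad F=F_{Q_0},\qquad \mathcal N=\NE(X_V)\cap N^\perp .
\]
The class $N$ is nef. A class $w\in\NE(X_V)$ lies in the face $\mathcal N$ if and only if
\begin{equation}\label{eq:face}
\pi_{j*}w\in\R_{\ge0}\,z_{N_j}\quad\text{for all } j.
\end{equation}

\begin{lemma}\label{lemma:nonempty}
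The class $F$ does not vanish identically on $\mathcal N$.
\end{lemma}

\begin{proof}
We first recall that a surjection $\varphi:X\to X'$ of projective varieties maps $\NE(X)$ onto $\NE(X')$ (compare \cite{FL}). Let $A$ and $A'$ be ample on $X$ and $X'$. It suffices to find a constant $c$ such that every curve of $X'$ is the image of a curve $\Gamma$ with $A\cdot\Gamma\le c\,\varphi^*A'\cdot\Gamma$. Choose a subvariety of $X$ that is generically finite over $X'$. On it, $c\,\varphi^*A'-A$ is effective for large $c$. This takes care of the curves outside a proper closed subset of $X'$, and Noetherian induction takes care of the rest.

We now use induction on $r$, the case $r=0$ being clear. Let $V'=T_0\cup\dots\cup T_{r-1}$ and $Q=Q_r$. Let $w'\in\NE(X_{V'})$ satisfy \eqref{eq:face} for $j<r$, with $F\cdot w'>0$. As $Q$ is moving in $T_r$, there is a $w''\in\R_{\ge0}z_{N_r}$ with $F_Q\cdot w''=F_Q\cdot w'$. The fiber product $X_{V'}\times_{X_Q}X_T$ is irreducible, and $X_V$ maps onto it. So it is enough to show that $(w',w'')$ is a limit of effective cycles on this fiber product.

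Approximate $w'$ and $w''$ by effective cycles $\sum a_i\Gamma_i$ and $\sum b_j\Gamma'_j$ that have the same degree $h>0$ over $X_Q$. Form the cycle $h^{-1}\sum a_ib_j\,\Gamma_i\times_{X_Q}\Gamma_j'$, where the sum runs over the components that dominate $X_Q$. Add each remaining component, with its coefficient, as a product with a point. The result projects to the two given cycles.
\end{proof}

Fix an integral ample class $A$ on $X_V$, and let
\[
a=\min\{A\cdot w: w\in\mathcal N,\ F\cdot w=1\}.
\]
Then $A-aF$ is nonnegative on $\mathcal N$ and cuts out a nonzero face of it. Choose an extremal class $z$ in this face, scaled so that $F\cdot z=1$, and choose a carrier $Y$ of $z$. We call $Y$ the \emph{core} of the linkage, and we put $Z_j=\pi_j(Y)$.

\begin{lemma}[{\bf The core}]\label{lemma:core}
Suppose that $F_{Q_j}\cdot z>0$ for all $j$. Then each $Z_j$ meets the interior of $X_T$ and has dimension $e$, and $v_{Z_j}$ is a constant multiple of $P$. Moreover, $\C(Y)$ is the compositum of the fields $\C(Z_j)$.
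\end{lemma}

\begin{proof}
By \eqref{eq:face}, $\pi_{j*}z$ is a positive multiple of the interior class $z_{N_j}$. So $Z_j$ is not contained in the boundary. By Lemma \ref{lemma:carrier}, $v_{Z_j}(N_j)=0$ and the frozen cross ratios are constant on $Z_j$. Hence Lemma \ref{lemma:null} applies.

As $Z_j$ meets the interior, the marks of $T_j$ retract to distinct points on some component of the generic curve of $Y$. This component is the spine, because $F_{Q_j}\cdot z>0$. Put three marks of $T_0$ at $0,1,\infty$. By induction on $j$, the points $x_t$ with $t\in T_j$ are defined over $\C(Z_0)\cdots\C(Z_j)$. Now use Lemma \ref{lemma:carrier}(iv).
\end{proof}

\subsection{A numerical criterion}
We say that the linkage is \emph{obstructed} if for every integer $k\ge 0$ there is an ample line bundle $L$ on $X_V$ such that $L-kA$ is $f$-ample and $\chi(Y,L)<0$. We shall see in Section \ref{sect:proof} that one obstructed linkage suffices for Theorem \ref{thm:main}.

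Let $d=\dim Y$, let $\tilde Y\to Y$ be a resolution, and let $\gamma$ be the curve class $N^{d-1}$ on $\tilde Y$. By Lemma \ref{lemma:carrier}(ii) we have $N^d\cdot Y=0$, so the image of $\gamma$ lies in $\mathcal N$. Finally, put
\[
\Lambda=\{\pi_0^*B\cdot z: B\in\Pic(X_T)\}.
\]
This is a subgroup of $\R$ that contains $F\cdot z=1$.

\begin{proposition}\label{prop:criterion}
Let $\eta>0$ be such that $\Lambda$ meets every interval $(s,s+\eta]$. If
\[
K_{\tilde Y}\cdot\gamma>2\eta\, F\cdot\gamma>0,
\]
then the linkage is obstructed.
\end{proposition}

\begin{proof}
We first show that $A\cdot\gamma\le a\,F\cdot\gamma$. If not, choose $t>a$ with $(A-tF)\cdot\gamma>0$. Then for large $m$ we have
\[
(mN+A)^d\cdot Y>d\,(mN+A)^{d-1}\cdot tF\cdot Y .
\]
By Siu's criterion \cite[Theorem 2.2.15]{Laz}, the class $mN+A-tF$ is big on $Y$. But its value on $z$ is $a-t<0$, which contradicts Lemma \ref{lemma:carrier}(ii).

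Given $k$, choose $B\in\Pic(X_T)$ such that $b:=(k+1)a+\pi_0^*B\cdot z$ lies in $(0,\eta]$. Put $M=(k+1)A+\pi_0^*B$. For $w\in\mathcal N$ we have $\pi_{0*}w=(F\cdot w)\pi_{0*}z$, and therefore
\[
M\cdot w=(k+1)(A-aF)\cdot w+b\,F\cdot w .
\]
This is positive when $w\ne0$. For $w=\gamma$ it is at most $\eta F\cdot\gamma$.

Let $L_\nu=M+m_\nu N+\delta_\nu$ be the ample line bundles of Lemma \ref{lemma:approx}. The class $B+m_\nu(N_0+F)$ is ample on $X_T$ for large $\nu$. Hence $L_\nu-kA+m_\nu F$ is ample for large $\nu$, and so $L_\nu-kA$ is $f$-ample. Since $(M-\frac12K_{\tilde Y})\cdot\gamma<0$, we have $\chi(\tilde Y,L_\nu)\le-c\,m_\nu^{d-1}$ for some $c>0$ and all large $\nu$.

It remains to compare $\tilde Y$ with $Y$. The higher direct images of $\Oc_{\tilde Y}$ are supported in dimension at most $d-2$. The quotient of its direct image by $\Oc_Y$ is supported in dimension at most $d-1$. The part of degree $d-1$ in the Euler characteristic of this quotient, twisted by $L_\nu$, is nonnegative. Thus $\chi(Y,L_\nu)\le\chi(\tilde Y,L_\nu)+O(m_\nu^{d-2})$, which is negative for large $\nu$.
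\end{proof}

\section{Curved walls}\label{sect:curved}

In this section $(P,U)$ is a wall of degree $e\ge2$.

\subsection{Two consequences of curvature}

\begin{lemma}\label{lemma:dense}
Let $N\in U$ be generic.
\begin{enumerate}
\item[(i)] The group $\{B\cdot z_N:B\in\Pic(X_T)\}$ is dense in $\R$.
\item[(ii)] If $Z$ has dimension $e$ and $v_Z(N)=0$, then $K_{\tilde Z}\cdot N^{e-1}\ge0$ for any resolution $\tilde Z$ of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise $z_N$ vanishes on a rational hyperplane. The derivative of $P$ in any rational direction of this hyperplane vanishes at $N$ and has degree less than $e$. So it is zero. Then $P$ is a constant times a power of a linear form, which contradicts its irreducibility.

(ii) Let $B$ be integral with $B\cdot z_N>0$, and apply Lemma \ref{lemma:approx} with $M=B$. By the Kawamata--Viehweg theorem, $\chi(\tilde Z,K_{\tilde Z}+L_\nu)\ge0$. Hence $(B+\frac12K_{\tilde Z})\cdot N^{e-1}\ge0$. The class $N^{e-1}\cdot Z$ is a multiple of $z_N$, and by (i) we can make $B\cdot z_N$ arbitrarily small.
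\end{proof}

\subsection{The star linkage}
Name three elements of $T$ as $0,1,\infty$. For generic $N\in U$, a carrier $Z$ of $z_N$ meets the interior and has dimension $e$. So there are $t_1,\dots,t_e\in T$ such that the cross ratios $u_i$ of the quadruples $Q_i=\{0,1,\infty,t_i\}$ are algebraically independent on $Z$. Write $F_i=F_{Q_i}$ and $\partial_i=\partial_{Q_i}$. As $v_Z$ is a constant multiple of $P$, we have
\begin{equation}\label{eq:mixed}
\partial_1\cdots\partial_eP\neq0 .
\end{equation}
In particular each $Q_i$ is moving. The \emph{star linkage} consists of $T_0=T$ and further copies $T_1,\dots,T_e$ of $T$, where $T_i$ is glued to $T_0$ by the identity of $Q_i$. We take $Q_0=Q_1$.

Since $\pi_{0*}z$ is a positive multiple of $z_{N_0}$, Lemma \ref{lemma:core} applies. By \eqref{eq:mixed}, the functions $u_1,\dots,u_e$ form a transcendence basis of $\C(Z_0)$. As $u_i\in\C(Z_i)$, it follows that
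\begin{equation}\label{eq:p}
Y\longrightarrow Z_1\times\dots\times Z_e
\end{equation}
is generically finite onto its image. The next lemma is the reason why the classes $N_j$ were chosen independently.

\begin{lemma}\label{lemma:full}
The core has dimension $e^2$, so that \eqref{eq:p} is surjective.
\end{lemma}

\begin{proof}
Consider the polynomial
\[
v(L_0,\dots,L_e)=\Big(\sum_j\pi_j^*L_j\Big)^d\cdot Y .
\]
It has degree $d$, and it is nonzero by the last assertion of Lemma \ref{lemma:core}. It vanishes at $(N_0,\dots,N_e)$ and therefore on $\{P=0\}^{e+1}$. It does not change when we add a multiple of $F_i$ to $L_0$ and subtract the same multiple from $L_i$.

Put $\tau_i=P(L_i)/\partial_iP(L_i)$, so that $P(L_i-\tau_iF_i)=0$. Define
\[
G(L_0,\dots,L_e)=P\Big(L_0+\sum_{i=1}^e\tau_iF_i\Big)\prod_{i=1}^e\partial_iP(L_i).
\]
Since $P$ has degree one in each direction $F_i$, this is a polynomial. It is homogeneous of degree $e+e(e-1)=e^2$. By the previous paragraph, $v\prod_i\partial_iP(L_i)$ vanishes wherever $G$ does.

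We claim that $G$ is irreducible. Over the field of rational functions in $L_1,\dots,L_e$, it is a unit times a translate of $P(L_0)$, and so it is irreducible there. By Gauss's lemma it remains to exclude an irreducible factor $\phi$ that does not involve $L_0$. Looking at the terms of top degree in $L_0$, we see that $\phi$ divides some $\partial_iP(L_i)$. Now
\[
G=\partial_iP(L_i)\,G'+P(L_i)\,G'',
\]
where $G'$ and $G''$ are nonzero polynomials that do not involve $L_i$. So $\phi$ divides $P(L_i)$. This is impossible, since $P$ is irreducible and has larger degree than $\phi$.

It follows that $G$ divides $v$, so that $d\ge e^2$. The opposite inequality follows from \eqref{eq:p}.
\end{proof}

\begin{proposition}[{\bf The curved case}]\label{prop:curved}
The star linkage of a curved wall is obstructed.
\end{proposition}

\begin{proof}
Choose resolutions with morphisms $p_j:\tilde Y\to\tilde Z_j$. On $\tilde Y$ the class $p_j^*N_j^e$ is numerically zero, and $d-1=(e+1)(e-1)$. So $\gamma$ is a positive multiple of $\prod_{j=0}^ep_j^*N_j^{e-1}$. By the projection formula, there are constants $c_j\ge0$ such that
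\begin{equation}\label{eq:marginal}
p_j^*D\cdot\gamma=c_j\,D\cdot N_j^{e-1}\quad\text{for every divisor $D$ on }\tilde Z_j .
\end{equation}
A general fiber of $p_0$ is generically finite over a product of fibers of the functions $u_i$ on $Z_i$. The class $N_i$ is ample on the fibers of $u_i$, and so $c_0>0$. By Lemma \ref{lemma:null}, $N_0^{e-1}$ is positive on every subvariety of $Z_0$ of dimension $e-1$. Hence the pullback of any nonzero effective Cartier divisor on $Z_0$ is positive on $\gamma$. In particular $F\cdot\gamma>0$.

By Lemma \ref{lemma:full}, the map $p=(p_1,\dots,p_e):\tilde Y\to\prod_{i\ge1}\tilde Z_i$ is surjective and generically finite. Thus
\[
K_{\tilde Y}=\sum_{i=1}^ep_i^*K_{\tilde Z_i}+R,
\]
where $R$ is effective and contains every divisor contracted by $p$. Lemma \ref{lemma:dense}(ii) and \eqref{eq:marginal} give $K_{\tilde Y}\cdot\gamma\ge R\cdot\gamma$.

As $u_1$ and $u_2$ are independent, $Z_0$ maps onto the surface $X_{\{0,1,\infty,t_1,t_2\}}$. Consider the boundary curve of this surface that separates $\{0,t_1,t_2\}$ from $\{1,\infty\}$, and let $\Delta$ be its pullback to $\tilde Y$. Then $\Delta\cdot\gamma>0$. Both $u_1$ and $u_2$ are constant on $\Delta$, so $p(\Delta)$ has codimension at least two. Hence $R-\varepsilon\Delta$ is effective for some $\varepsilon>0$, and $K_{\tilde Y}\cdot\gamma>0$.

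By Lemma \ref{lemma:dense}(i), we may take $\eta$ as small as we like in Proposition \ref{prop:criterion}.
\end{proof}

\section{Flat walls}\label{sect:flat}

For a flat wall the class $z_N$ does not depend on $N$. A curve whose class is a multiple of $z_N$ will be called a \emph{wall curve}. By Lemma \ref{lemma:null}, a carrier of $z_N$ is a wall curve. Every wall curve meets the interior.

\begin{lemma}\label{lemma:bounded}
The wall curves of a flat wall have bounded degree.
\end{lemma}

\begin{proof}
Suppose that we have a sequence of wall curves whose degrees tend to infinity. Let $Z$ be a subvariety of least dimension that contains infinitely many of them. Then each proper closed subset of $Z$ contains only finitely many. A generic $N\in U$ has degree zero on all of them, so it is not big on $Z$. By Lemma \ref{lemma:null}, the frozen cross ratios define a map on $Z$ whose general fiber has dimension at most one. This map contracts every wall curve. So almost all of our curves in $Z$ are components of fibers over the open set where the map is flat. Their degrees are then bounded, a contradiction.
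\end{proof}

\subsection{Cross ratios of unequal degree}
The nonzero degrees of an F-curve are all equal. We need a wall for which this is not so.

\begin{lemma}\label{lemma:five}
For a wall curve $C$ there is a five-element set $S\subset T$ all of whose quadruples are moving.
\end{lemma}

\begin{proof}
The marks are distinct points of $\Pb^1(\C(C))$, and there are at least nine of them by Lemma \ref{lemma:interior}. Suppose that among any five marks there are four on a circle. Choose four marks that are not on a circle. Every other mark lies on one of the four circles through three of them. So some circle $\Theta$ contains at least five marks.

Suppose that two marks $p,q$ lie off $\Theta$. Then any three marks of $\Theta$ include a pair that lies on a circle with $p$ and $q$. Two different such pairs are disjoint, because distinct circles have at most two points in common. But then among five marks of $\Theta$ we can find three that include no such pair.

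So at most one mark lies off $\Theta$, and $C$ is a fiber of the map that forgets one mark. Such a fiber is numerically equivalent to a fiber in the boundary. This contradicts the fact that $[C]$ is interior.
\end{proof}

\begin{proposition}\label{prop:unequal}
If a flat wall exists, then some extremal class on some $\Mb_{0,n}$ has two different positive degrees.
\end{proposition}

\begin{proof}
Let $C\subset X_T$ be a wall curve. We may assume that its positive degrees all equal $h$. Let $S$ be as in Lemma \ref{lemma:five}. Then $X_S$ is the quintic del Pezzo surface. Its five cross ratio maps are its five conic bundles, and its boundary consists of its ten lines $\ell_{ab}$ \cite[\S2]{DFL}. The five conic classes have pairwise intersection number one, so they form a basis of $N^1(X_S)$. Each has anticanonical degree two. Hence $C$ pushes forward to $-\frac h2K_{X_S}$, and it has degree $h/2$ on each line.

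Add a mark $*$, and let $\pi:X_{S\cup\{*\}}\to X_S$ be the universal curve. Denote its boundary divisors by $D_I$. For $a\in S$ put
\[
B_a=D_{a*}+\sum_{b\in S\ssm\{a\}}D_{ab*} .
\]
Let $S=\{a,b,c,s,t\}$. A boundary fiber of $\pi_{\{a,b,c,*\}}$ is $D_{a*}+D_{as*}+D_{at*}+D_{bc}$, and $\pi^*\ell_{bc}=D_{bc}+D_{bc*}$. Therefore
\begin{equation}\label{eq:B}
F_{\{a,b,c,*\}}=B_a+\pi^*\ell_{bc}-D_{ab*}-D_{ac*}-D_{bc*}.
\end{equation}
In particular $B_a-B_b=\pi^*(\ell_{ac}-\ell_{bc})$. The F-curves contracted by $\pi$ correspond to partitions of $S$ into three parts. The degree of $B_a$ is $0$ on those of type $(3,1,1)$ and $1$ on those of type $(2,2,1)$. So $B_a$ is nef on the fibers of $\pi$. It has degree one on a full fiber.

Let $\Sigma$ be the pullback of this universal curve to the normalization of $C$, and let $\Phi$ be its fiber class. On $\Sigma$ the classes $B_a$ are numerically equal. Each $D_{bc*}$ is supported on fiber components of type $(3,1,1)$. So on $\Sigma$ we have
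\[
B_a^2=B_a\cdot B_b=B_a\cdot D_{b*}=\ell_{ab}\cdot C=h/2 .
\]
Thus $B_a-\frac h3\Phi$ has negative square. It is therefore negative on some curve of $\Sigma$, and this curve cannot lie in a fiber. The curve lifts to a curve in $X_{T\cup\{*\}}$ over $C$. After scaling, we obtain a class in $\NE(X_{T\cup\{*\}})$ that projects to $[C]$ and on which $B_a$ has value less than $h/3$.

Write this class as a sum of extremal classes. Each summand projects to a multiple of $[C]$, since $[C]$ is extremal. The class $B_a$ is relatively nef, so it is nonnegative on the summands that project to zero. Hence there is an extremal class $z$ that projects to $[C]$ and satisfies $B_a\cdot z<h/3$. This inequality then holds for every $a\in S$.

A carrier of $z$ does not lie over $\partial X_T$. So all $D_{ab*}\cdot z\ge0$, by Lemma \ref{lemma:carrier}(i). Now \eqref{eq:B} gives
\[
F_{\{a,b,c,*\}}\cdot z<h/3+h/2<h
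\]
for every triple in $S$. On the spine of the carrier, any four marks of $S$ are distinct and do not lie on a circle. The four circles through three of them have no common point, so one of these circles misses $x_*$. By Lemma \ref{lemma:carrier}(iv), the corresponding degree is positive. Since $z$ also has the degree $h$, we are done.
\end{proof}

\subsection{Cores of large genus}
We now assume that $(P,U)$ is a flat wall whose class has two different positive degrees.

Any two moving quadruples $Q,Q'$ can be joined by a chain of moving quadruples in which neighbors share three marks. Indeed, remove from $Q$ a mark that is not in $Q'$. Over the function field of a wall curve, the circle through the other three marks of $Q$ misses some mark of $Q'$. Adding that mark gives a moving quadruple that is closer to $Q'$.

It follows that $T$ contains a triple $\beta$ and marks $t_-,t_+$ such that
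\[
F_{\beta\cup\{t_+\}}\cdot z_N=\rho\,F_{\beta\cup\{t_-\}}\cdot z_N>0,\qquad\text{with }\rho>1 .
\]
A copy of $T$ can thus be used to multiply the degree of a cross ratio by $\rho$, or to divide it by $\rho$. Dividing forces the cross ratio to be ramified, and the following theorem converts ramification into genus.

\begin{theorem}[Yamanoi {\cite[Theorem 2]{Yamanoi}}]\label{thm:yamanoi}
For $q\ge3$ and $\varepsilon>0$ there is a constant $c(q,\varepsilon)$ with the following property. Let $\Gamma$ be a smooth projective curve of genus $g$, and let $\lambda,x$ be nonconstant rational functions on $\Gamma$. Let $\sigma_1,\dots,\sigma_q:\Pb^1\to\Pb^1$ be distinct maps of degree at most one, with $x\ne\sigma_i\circ\lambda$. Let $n(\sigma_i)$ be the number of points of $\Gamma$, counted without multiplicity, at which $x$ and $\sigma_i\circ\lambda$ agree. Then
\[
\sum_{i=1}^q\big(\deg x-n(\sigma_i)\big)\le(2+\varepsilon)\deg x+2g+c(q,\varepsilon)\deg\lambda .
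\]
\end{theorem}

This is the special case of the cited theorem in which the base is $\Pb^1$ and the moving targets have degree at most one.

\begin{proposition}[{\bf The flat case}]\label{prop:flat}
A flat wall with two different positive degrees has an obstructed linkage.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:bounded}, there is a bound $D$ for the degrees of all cross ratios on all wall curves. Fix $s$ with $\rho^s\ge16$. Let $k\ge1$ be an integer, to be chosen at the end.

\medskip\noindent
\emph{The linkage.} Start with marks $0,1,\infty,v_0,\dots,v_k$. For $0\le j<k$ take a copy of $T$ in which
\[
\beta=\{0,1,\infty\},\qquad t_-=v_j,\qquad t_+=v_{j+1}.
\]
Next, for each of the four triples $\theta\subset\{0,1,\infty,v_0\}$, put $w_{\theta,0}=v_k$ and introduce marks $w_{\theta,1},\dots,w_{\theta,s}$. For $0\le j<s$ take a copy of $T$ in which
\[
\beta=\theta,\qquad t_+=w_{\theta,j},\qquad t_-=w_{\theta,j+1}.
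\]
All other marks of all these copies are new. Taken in this order, the copies form a linkage with $Q_0=\{0,1,\infty,v_0\}$.

\medskip\noindent
\emph{The core is a curve.} By \eqref{eq:face}, the quadruple $\{0,1,\infty,v_j\}$ has degree $\rho^j$ on $z$. On the spine, put the marks $0,1,\infty$ at the points of the same name. Let $\lambda$ and $x$ be the positions of $v_0$ and $v_k$. As $\rho^k>1$, the function $x$ is not of the form $\sigma\circ\lambda$ with $\deg\sigma\le1$. Up to a M\"obius transformation, the cross ratios $\mu_\theta$ of the quadruples $\theta\cup\{v_k\}$ are
\begin{equation}\label{eq:mu}
x,\qquad \frac x\lambda,\qquad\frac{x-1}{\lambda-1},\qquad\frac{x^{-1}-1}{\lambda^{-1}-1}.
\end{equation}
So they are not constant. By Lemma \ref{lemma:carrier}(iv) and \eqref{eq:face}, every $Q_j$ has positive degree on $z$. Lemma \ref{lemma:core} shows that every $Z_j$ is a wall curve. Each field $\C(Z_j)$ has degree at most $D$ over the field generated by the cross ratio of $Q_j$. Hence $Y$ is a curve.

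Let $\Gamma$ be the normalization of $Y$, let $g$ be its genus, and put $l=\deg\lambda=F\cdot Y$. Then $\deg x=\rho^kl$. By \eqref{eq:mu} we also have $|\deg\mu_\theta-\deg x|\le l$.

\medskip\noindent
\emph{Forced ramification.} The $s$ copies that belong to $\theta$ generate a subfield of $\C(\Gamma)$. This gives a factorization $\Gamma\to\Gamma_\theta\to\Pb^1$ of $\mu_\theta$, in which the second map has some degree $m\le D^s$. The cross ratio of $\theta\cup\{w_{\theta,s}\}$ is a nonconstant function of degree $m/\rho^s$ on $\Gamma_\theta$. So $m\ge16$.

By Riemann--Hurwitz, $\Gamma_\theta\to\Pb^1$ has total ramification at least $2m-2$. Choose at most $2m-2$ branch values that already account for this amount, and add $0,1,\infty$ to them. This gives a set $E_\theta\subset\Pb^1$ with at most $2D^s+1$ elements. Put
\[
r(\theta,c)=\deg\mu_\theta-\#\mu_\theta^{-1}(c)\ge0 .
\]
Each point of $\Gamma_\theta$ has at most $\deg\mu_\theta/m$ preimages in $\Gamma$. Therefore
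\begin{equation}\label{eq:ram}
\sum_{c\in E_\theta}r(\theta,c)\ge\Big(2-\frac2m\Big)\deg\mu_\theta\ge\frac{15}8(\deg x-l).
\end{equation}

\medskip\noindent
\emph{The genus.} Solving the equation $\mu_\theta=c$ for $x$ gives $x=\sigma_{\theta,c}(\lambda)$, where $\sigma_{\theta,c}$ has degree at most one. The two equations are equivalent at every point of $\Gamma$ outside $\lambda^{-1}\{0,1,\infty\}$. Hence
\begin{equation}\label{eq:compare}
\deg x-n(\sigma_{\theta,c})\ge r(\theta,c)-4l .
\end{equation}
As $c$ varies, $\sigma_{\theta,c}(\lambda)$ runs once through the circle determined by $\theta$. These four circles have no common point. So a given map $\sigma$ arises from at most three pairs $(\theta,c)$.

Let $\sigma_1,\dots,\sigma_q$ be the distinct maps $\sigma_{\theta,c}$ with $c\in E_\theta$. Then $3\le q\le8D^s+4$. From \eqref{eq:ram} and \eqref{eq:compare} we get
\[
\sum_{i=1}^q\big(\deg x-n(\sigma_i)\big)\ge\frac43\cdot\frac{15}8(\deg x-l)-4ql=\frac52(\deg x-l)-4ql .
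\]
Theorem \ref{thm:yamanoi} with $\varepsilon=\frac14$ now yields
\[
2g\ge\Big(\frac{\rho^k}4-c'\Big)\,l,
\]
where $c'$ depends only on $D$ and $s$. We choose $k$ with $\rho^k/4-c'>4$. Then $2g-2>2l$, and Proposition \ref{prop:criterion} applies with $\eta=1$.
\end{proof}

\section{Passage to cohomology}\label{sect:proof}

\begin{proposition}\label{prop:exists}
An obstructed linkage exists.
\end{proposition}

\begin{proof}
Walls exist by Lemma \ref{lemma:interior} and Proposition \ref{prop:walls}. If some $X_T$ has a curved wall, we apply Proposition \ref{prop:curved}. Suppose then that all walls are flat. By Proposition \ref{prop:unequal} and Lemma \ref{lemma:interior}, there is an interior extremal class with two different positive degrees. It necessarily has at least five marks. Having two different positive degrees is an open condition, so Proposition \ref{prop:walls} gives a wall with the same property. Now apply Proposition \ref{prop:flat}.
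\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take an obstructed linkage $V$, with $f$, $F$, $A$ and $Y$ as before. Put $n_0=|V|+1$, and let $n=|V|+k$ with $k\ge1$. We add $k$ marks to $V$, one at a time. This gives a tower of universal curves $\pi:X=\Mb_{0,n}\to X_V$. At each stage, the cotangent line bundle at the new mark is nef \cite{Kapranov} and relatively ample. Let $\Psi$ be the sum of the pullbacks of these $k$ line bundles to $X$. Then $\pi^*M+c\Psi$ is ample whenever $M$ is ample and $c>0$. In particular $A'=\pi^*A+\Psi$ is ample.

Consider the boundary divisor $X_V\times\Mb_{0,k+2}$ of $X$ on which the new marks lie on a tail together with one mark of $V$. Choose a point $o$ of the second factor, and put $Y'=Y\times\{o\}$. Then $\Psi$ is trivial on $Y'$. The second factor has dimension $k-1=n-n_0$. So restricting forms to that factor gives surjections
\[
\Omega^i_X\longrightarrow\Oc_{Y'},\qquad 0\le i\le n-n_0 .
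\]
Let $\mathcal K_i$ be their kernels. By Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz}, there is an integer $b\ge0$ with the following property. If $M-bA'$ is nef, then $\Oc_{Y'}\otimes M$ and all $\mathcal K_i\otimes M$ have no higher cohomology.

As the linkage is obstructed, there is an ample line bundle $L_0$ on $X_V$ such that $L_0-bA$ is $f$-ample and $\chi(Y,L_0)<0$. The line bundle
\[
L=\pi^*L_0+(b+1)\Psi
\]
is ample, and $\chi(Y',L)<0$. Put $f'=f\circ\pi:X\to\Pb^1$. For all large $s$ the class
\[
L+s\pi^*F-bA'=\pi^*(L_0-bA+sF)+\Psi
\]
is ample. By the choice of $b$, the Leray spectral sequence and Serre's theorems on $\Pb^1$, the sheaves $L|_{Y'}$ and $\mathcal K_i\otimes L$ have no higher direct images under $f'$.

It follows that $f'_*(L|_{Y'})$ has negative Euler characteristic, so that its $H^1$ is nonzero. It also follows that $f'_*(\Omega^i_X\otimes L)$ maps onto $f'_*(L|_{Y'})$. On a curve the functor $H^1$ is right exact. Therefore
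\[
0\neq H^1\big(\Pb^1,f'_*(\Omega^i_X\otimes L)\big)\subset H^1(X,\Omega^i_X\otimes L)
\]
for $0\le i\le n-n_0$.
\end{proof}

\begin{remark}
Since $H^1(\Mb_{0,n},L)\neq0$, the section ring $\bigoplus_mH^0(\Mb_{0,n},mL)$ has depth two, and so it is not Cohen--Macaulay. Moreover, $\Mb_{0,n}$ and its line bundles are defined over $\Z$. By semicontinuity and the openness of ampleness, the conclusion of Theorem \ref{thm:main} for a given $n$ holds over every field whose characteristic is zero or sufficiently large.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alexeev} V.~Alexeev, \emph{The F-conjecture is false}, arXiv:2612.44920.

\bibitem{CP} F.~Campana and T.~Peternell, \emph{Algebraicity of the ample cone of projective varieties}, J. Reine Angew. Math. \textbf{407} (1990), 160--166.

\bibitem{DFL} I.~Dolgachev, B.~Farb and E.~Looijenga, \emph{Geometry of the Wiman--Edge pencil, I: algebro-geometric aspects}, arXiv:1709.09256.

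\bibitem{FM} M.~Fedorchuk and A.~Mellit, \emph{Symmetric and non-symmetric F-conjectures are equivalent}, preprint, 2025.

\bibitem{FL} M.~Fulger and B.~Lehmann, \emph{Positive cones of dual cycle classes}, Algebr. Geom. \textbf{4} (2017), 1--28.

\bibitem{GHP} L.~Gerritzen, F.~Herrlich and M.~van der Put, \emph{Stable $n$-pointed trees of projective lines}, Indag. Math. \textbf{50} (1988), 131--163.

\bibitem{GKM} A.~Gibney, S.~Keel and I.~Morrison, \emph{Towards the ample cone of $\overline M_{g,n}$}, J. Amer. Math. Soc. \textbf{15} (2002), 273--294.

\bibitem{Kapranov} M.~Kapranov, \emph{Veronese curves and Grothendieck--Knudsen moduli space $\overline M_{0,n}$}, J. Algebraic Geom. \textbf{2} (1993), 239--262.

\bibitem{Keel} S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992), 545--574.

\bibitem{KM} S.~Keel and J.~McKernan, \emph{Contractible extremal rays on $\overline M_{0,n}$}, arXiv:alg-geom/9607009.

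\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{Rock} R.~T.~Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{Torres} S.~Torres, \emph{Bott vanishing using GIT and quantization}, arXiv:2003.10617.

\bibitem{Totaro} B.~Totaro, \emph{Bott vanishing for algebraic surfaces}, arXiv:1812.10516.

\bibitem{Wilson} P.~M.~H.~Wilson, \emph{Calabi--Yau manifolds with large Picard number}, Invent. Math. \textbf{98} (1989), 139--155.

\bibitem{Yamanoi} K.~Yamanoi, \emph{The second main theorem for small functions and related problems}, Acta Math. \textbf{192} (2004), 225--294.

\bibitem{Yuan} X.~Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. \textbf{173} (2008), 603--649.

\end{thebibliography}

\end{document}
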